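\documentclass[11pt, letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\tr}{Trace}
\DeclareMathOperator{\rk}{Rank}
\DeclareMathOperator{\col}{Col}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mm}[1]{\left\langle #1\right\rangle}

\title{Feasible Matrix Multiplication in $O(n^{2.7173})$ \\ by Aggregating Fast Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best known exponents for exact matrix multiplication with a small base case come from trilinear aggregation. Schwartz and Zwecher (2025) improved Pan's exponent to $2.773203$, and Khoruzhii et al.\ (2026) reached $2.7587$. We show that, over any field of characteristic zero, a $512\times 528$ matrix and a $528\times 512$ matrix can be multiplied with $23005488$ multiplications. This gives an $O(n^{2.7173})$ algorithm with square base case $512$, and an $O(n^{2.7129})$ algorithm if the rectangular base case is used. With larger base cases the exponent drops below $2.7$.
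Instead of aggregating the terms of the na\"ive algorithm, we aggregate permuted copies of a fast one. Each copy is composed of several levels of a small seed algorithm and one inner product, chosen so that all cross terms vanish. The seed for our main result is a new algorithm that multiplies an $8\times 2$ matrix by a $2\times 8$ matrix with $96$ multiplications.
\end{abstract}

\section{Introduction}
A recursive matrix multiplication algorithm is determined by its base case. The number of multiplications in the base case fixes the exponent, and its dimensions fix the smallest input on which the algorithm saves anything. Strassen's algorithm \cite{strassen} has base case $2$ and exponent $\log_2 7$, whereas the strongest bounds on the matrix multiplication exponent $\omega$ are limits over ever larger base cases. Schwartz and Zwecher \cite{sz} study what can be achieved by \emph{feasible} algorithms, and in particular by exact algorithms with base case smaller than $1000$. We lower the best published exponent in this range from $2.7587$ to $2.7173$.

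\subsection{Previous Work}

\paragraph{Techniques resulting in huge dimensions.}
Sch\"onhage \cite{schonhage} showed that an outer product and a disjoint inner product can be approximated together at almost the cost of the outer product alone. Coppersmith and Winograd \cite{cw82} extended this phenomenon from outer products to general algorithms; see Alman and Li \cite{almanli} for a recent treatment. The standard route from such identities to exact algorithms uses interpolation \cite{bini} and high tensor powers. The laser method \cite{cw90} and the recently announced bound $\omega\le 9/4$ \cite{openai} are likewise asymptotic. We are not aware of a competitive base case smaller than $1000$ derived from them.

\paragraph{Feasible algorithms.}
Hopcroft and Kerr \cite{hk} obtained $\mm{a,2,c;\lceil(3ac+\max(a,c))/2\rceil}$-algorithms\footnote{An $\mm{a,b,c;r}$-algorithm multiplies an $a\times b$ matrix by a $b\times c$ matrix with $r$ multiplications. See Definition \ref{def:alg}.} by letting many copies of Strassen's algorithm share multiplications. Computer search has since improved many small cases. Examples are Smirnov's $\mm{3,3,6;40}$-algorithm \cite{smirnov}, and the $\mm{4,4,4;48}$- and $\mm{4,2,5;32}$-algorithms of Novikov et al.\ \cite{alphaevolve}. Sedoglavic \cite{catalogue} maintains a catalogue. The exponents of these three examples exceed $2.77$.

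\paragraph{Trilinear aggregation.}
Pan \cite{pan78,pan82} computed three terms of the na\"ive algorithm with each multiplication, and obtained a $\mm{44,44,44;36133}$-algorithm. Schwartz and Zwecher \cite{sz} reduced the count to $\frac{n_0^3}{3}+\frac{15}{4}n_0^2+\frac{61}{6}n_0+8$ for even $n_0\ne16$. This gives exponent $2.773203$ at $n_0=44$, and their second family gives $2.773177$ at $n_0=1936$. The best published result we know of is the $\mm{32,32,32;14197}$-algorithm of Khoruzhii et al.\ \cite{lita} (see \cite[Table 1]{sb}), with exponent about $2.7587$.

\paragraph{Simultaneous products.}
Exact algorithms for many independent products appear in the work of Cohn et al.\ \cite{cksu}. Flavi, Jelisiejew and Micha{\l}ek \cite{fjm} bounded the exact rank of balanced parts of powers of the Coppersmith--Winograd tensor. Parts of powers of Sch\"onhage's identities have also been evaluated exactly in work on thin products (see \cite{thin} and the references there). Solomonik and Bl\"aser \cite{sb} searched for instances of moderate size. For example, they compute $14$ independent products of dimension $q^3$ with $(q+1)^9$ multiplications. Even when amortized over the $14$ products, this has exponent above $2.74$ for every $q$.

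\subsection{Our Contribution}

\begin{table}[t]
\centering
\begin{tabular}{|l||c|r|c|}
\hline
Algorithm & Base case $n_0$ & Multiplications & Exponent $\omega_0$\\
\hline\hline
Strassen \cite{strassen} & $2$ & $7$ & $2.8074$\\ \hline
Pan \cite{pan82} & $44$ & $36133$ & $2.7734$\\ \hline
Schwartz and Zwecher \cite{sz} & $44$ & $36110$ & $2.7733$\\ \hline
Khoruzhii et al.\ \cite{lita} & $32$ & $14197$ & $2.7587$\\ \hline
\textbf{Here} & $\mathbf{512}$ & $\mathbf{23005488}$ & $\mathbf{2.7173}$\\ \hline
\end{tabular}
\caption{Exact algorithms with a square base case smaller than $1000$. Exponents are rounded up.}
\label{tab:square}
\end{table}

\begin{table}[t]
\centering
\begin{tabular}{|l|c||c|r|c|}
\hline
Seed & Levels $N$ & Base case & Multiplications & Exponent $\omega_0$\\
\hline\hline
$\mm{6,2,6;56}$ \cite{catalogue} & $3$ & $\mm{36,136,36}$ & $64848$ & $2.7517$\\ \hline
$\mm{8,2,8;96}$ [here] & $3$ & $\mm{64,264,64}$ & $313408$ & $2.7326$\\ \hline
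$\mm{6,2,6;56}$ \cite{catalogue} & $4$ & $\mm{216,272,216}$ & $2810668$ & $2.7236$\\ \hline
$\mm{8,2,8;96}$ [here] & $4$ & $\mathbf{\mm{512,528,512}}$ & $\mathbf{23005488}$ & $\mathbf{2.7129}$\\ \hline\hline
$\mm{4,2,5;32}$ \cite{alphaevolve} & $7$ & $\mm{1024,8192,3125}$ & $2486246848$ & $2.7055$\\ \hline
$\mm{5,2,5;40}$ \cite{hk} & $7$ & $\mm{3125,15488,3125}$ & $10942216240$ & $2.6940$\\ \hline
$\mm{8,2,8;96}$ [here] & $7$ & $\mm{32768,139392,32768}$ & $4132775360832$ & $2.6701$\\ \hline
\end{tabular}
\caption{Algorithms of the first family (top, Theorem \ref{thm:first}) and of the second family (bottom, Theorem \ref{thm:second}). Exponents are as in Fact \ref{fact:exponent}, rounded up.}
\label{tab:all}
\end{table}

Our main result is the following (see Table \ref{tab:square}).

\begin{theorem}\label{thm:main}
Over every field of characteristic zero there exists a $\mm{512,528,512;23005488}$-algorithm. Its exponent is less than $2.7129$. In particular,
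$$\rk(\mm{512,512,512})\le 23005488<512^{2.7173}.$$
\end{theorem}

The bound is on the exact rank of a single product, with no approximation and no amortization. For comparison, composing the algorithm of \cite{lita} with two levels of a $\mm{4,4,4;48}$-algorithm multiplies $512\times512$ matrices with $32709888$ multiplications.

The proof has two ingredients. The first is a general construction (Theorem \ref{thm:aggregation}) that takes an arbitrary small algorithm, which we call the \emph{seed}, and produces a larger one. It attaches to the seed the inner product of Sch\"onhage \cite{schonhage} and of Coppersmith and Winograd \cite{cw82}. As in \cite{cksu,fjm,sb}, it keeps only products of one type from a tensor power, so no interpolation is needed. It then feeds the same matrices to all of these products, so that the multiplications coincide in groups. This last step is modeled on Pan's summation over cyclic classes of triples \cite{pan78,pan82}; compare also \cite{sd}. What is new is the combination of these steps with a fast seed. It keeps the savings of the seed and adds those of aggregation, and it is already effective in the third and fourth tensor powers.

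The second ingredient is an $\mm{8,2,8;96}$-algorithm (Theorem \ref{thm:seed}). The Hopcroft--Kerr bound for this size is $100$.

Other seeds and numbers of levels give two families of algorithms, with exponents down to $2.6701$ in Table \ref{tab:all}.

\subsection{Organization}
Section \ref{sec:prelim} fixes notation and states the bound for our seed. Section \ref{sec:first} gives the construction and the first family, and proves Theorem \ref{thm:main}. Section \ref{sec:second} gives the second family. Section \ref{sec:discussion} discusses limitations and open problems. The seed is constructed in Appendix \ref{app:seed}, and Appendix \ref{app:explicit} writes out the main algorithm.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fast Matrix Multiplication}
Throughout, $\F$ is a field of characteristic zero and $[N]=\{0,\dots,N-1\}$. For a matrix $U$, we write $[U]_p$ for its $p$-th row and $\col(U)$ for its column space. The column vector listing the entries of a matrix $A$ is $\vec A$.

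\begin{definition}\label{def:alg}
An \emph{$\mm{a,b,c;r}$-algorithm} is a triplet $\mm{U,V,W}$ with $U\in\F^{r\times ab}$, $V\in\F^{r\times bc}$, $W\in\F^{r\times ca}$ such that, for all $A\in\F^{a\times b}$, $B\in\F^{b\times c}$, $C\in\F^{c\times a}$,
\begin{equation}\label{eq:alg}
\tr(ABC)=\sum_{p\in[r]}([U]_p\vec A)\,([V]_p\vec B)\,([W]_p\vec C).
\end{equation}
The least such $r$ is $\rk(\mm{a,b,c})$.
\end{definition}

Comparing coefficients of $C$ shows that $U$ and $V$ extend to an algorithm if and only if every entry of $AB$ is a fixed linear combination of the $r$ products $([U]_p\vec A)([V]_p\vec B)$. We use two standard facts.

\begin{fact}[Composition]\label{fact:composition}
If $\mm{U,V,W}$ is an $\mm{a,b,c;r}$-algorithm and $\mm{U',V',W'}$ is an $\mm{a',b',c';r'}$-algorithm, then $\mm{U\otimes U',V\otimes V',W\otimes W'}$ is an $\mm{aa',bb',cc';rr'}$-algorithm, where matrices are vectorized block by block.
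\end{fact}

\begin{fact}[\cite{strassen,hm}]\label{fact:exponent}
The rank of $\mm{a,b,c}$ does not depend on the order of $a,b,c$. Let $\omega_0=3\log r/\log(abc)$ be the \emph{exponent} of an $\mm{a,b,c;r}$-algorithm. If $\omega_0>2$, then using the algorithm and its two cyclic rotations in turn, recursively, multiplies $n\times n$ matrices with $O(n^{\omega_0})$ operations.
\end{fact}

The next theorem supplies our seed.

\begin{theorem}\label{thm:seed}
There exists an $\mm{8,2,8;96}$-algorithm.
\end{theorem}

The idea is as follows. Strassen's algorithm consists of three pairs of multiplications and one more multiplication, and different copies of it can share pairs \cite{hk}. We place a pair at each point of a $3\times3\times3$ grid, and a copy of Strassen's algorithm on each of the $27$ axis-parallel lines. These $81$ multiplications yield $54$ independent linear combinations of the outputs. Five more copies, at three multiplications each, yield the other ten. Appendix \ref{app:seed} contains the proof.

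\subsection{Trilinear Aggregation Based Algorithms}
Trilinear aggregation replaces several products $x_iy_iz_i$ by the single product $(\sum_i x_i)(\sum_i y_i)(\sum_i z_i)$. Besides the \emph{desirable terms} $x_iy_iz_i$, this creates \emph{undesirable terms} $x_iy_jz_k$ with $i,j,k$ not all equal. In Pan's implicit canceling \cite{pan82}, the inputs are first transformed so that their rows and columns sum to zero. Many undesirable terms then vanish upon summation, and the rest are subtracted. We impose a zero-sum condition on the seed algorithm instead.

\begin{definition}
An algorithm $\mm{U,V,W}$ is \emph{zero-sum} if $U^TV=0$, that is, if $\sum_p([U]_p\vec A)([V]_p\vec B)=0$ for all $A$ and $B$. Row $p$ is \emph{idle} if $[W]_p=0$.
\end{definition}

\section{A Family of Algorithms Based on Aggregating Fast Algorithms}\label{sec:first}
Fix an $\mm{a,b,c;r}$-algorithm as the seed. Let
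$$s=r+b-ab-bc,$$
and assume that $s\ge1$. We first make the seed zero-sum, and then place an inner product of length $s$ on the same rows. These two steps are the linear algebra behind the identities of \cite{schonhage,cw82,almanli}. We include the proofs.

\begin{lemma}\label{lem:zerosum}
There exists a zero-sum $\mm{a,b,c;r+b}$-algorithm with exactly $b$ idle rows.
\end{lemma}

\begin{proof}
Let $\mm{U,V,W}$ be the seed. We may assume that it has no idle row, since in an idle row we can set $[U]_p=0$ and choose $[W]_p$ freely. Rank one matrices span $\F^{c\times a}$, so for each $p$ the value $\lambda_p=[W]_p\overrightarrow{\eta\xi^T}$ is a nonzero polynomial in $\xi\in\F^a$ and $\eta\in\F^c$. As $\F$ is infinite, we can fix $\xi,\eta$ such that every $\lambda_p$ is nonzero.

Multiply $[U]_p$ by $\lambda_p$ and divide $[W]_p$ by $\lambda_p$. This preserves Equation (\ref{eq:alg}), which at $C=\eta\xi^T$ now reads
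$$\sum_{p\in[r]}([U]_p\vec A)([V]_p\vec B)=\xi^TAB\eta=\sum_{j\in[b]}(\xi^TA)_j(B\eta)_j .$$
For each $j\in[b]$, append a row with $[U]_{r+j}\vec A=-(\xi^TA)_j$, $[V]_{r+j}\vec B=(B\eta)_j$ and $[W]_{r+j}=0$.
\end{proof}

From now on $\mm{U,V,W}$ is the algorithm of Lemma \ref{lem:zerosum}, and $P=[r+b]$ is its set of rows.

\begin{lemma}\label{lem:inner}
There exist $X,Y\in\F^{(r+b)\times s}$ such that $X^TV=0$, $U^TY=0$ and $X^TY=I_s$.
\end{lemma}

\begin{proof}
Restrict the nondegenerate bilinear form $x^Ty$ on $\F^{r+b}$ to $x\in\col(V)^\perp$ and $y\in\col(U)^\perp$. The left kernel of the restriction lies in $(\col(U)^\perp)^\perp=\col(U)$. Hence its rank is at least
$$\dim\col(V)^\perp-\dim\col(U)\ge(r+b-bc)-ab=s .$$
So there are $x_0,\dots,x_{s-1}\in\col(V)^\perp$ and $y_0,\dots,y_{s-1}\in\col(U)^\perp$ with $x_i^Ty_j=\delta_{i,j}$. Take them as the columns of $X$ and $Y$.
\end{proof}

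Since $X^TY=I_s$, the triplet $\mm{X,Y,\mathbf 1}$ is a $\mm{1,s,1;r+b}$-algorithm, where $\mathbf 1$ is the all-ones column. Let $1\le m<N$. We compose $m$ levels of this algorithm with $N-m$ levels of $\mm{U,V,W}$. By Fact \ref{fact:composition}, the result is an algorithm for
$$\mm{a^{N-m},\ s^mb^{N-m},\ c^{N-m}},$$
whose rows are indexed by the tuples $p=(p_0,\dots,p_{N-1})\in P^N$. For matrices $A,B,C$ of these dimensions, its linear forms are
\begin{align*}
\hat A(p)&=\big([X]_{p_0}\otimes\dots\otimes[X]_{p_{m-1}}\otimes[U]_{p_m}\otimes\dots\otimes[U]_{p_{N-1}}\big)\vec A,\\
\hat B(p)&=\big([Y]_{p_0}\otimes\dots\otimes[Y]_{p_{m-1}}\otimes[V]_{p_m}\otimes\dots\otimes[V]_{p_{N-1}}\big)\vec B,\\
\hat C(p)&=\big([W]_{p_m}\otimes\dots\otimes[W]_{p_{N-1}}\big)\vec C,
\end{align*}
and they satisfy
\begin{equation}\label{eq:composed}
\tr(ABC)=\sum_{p\in P^N}\hat A(p)\hat B(p)\hat C(p).
\end{equation}

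We aggregate terms of this sum whose tuples are permutations of one another. For a permutation $g$ of $[N]$, write $pg=(p_{g(0)},\dots,p_{g(N-1)})$. Note that $(pg)h=p(gh)$.

\begin{definition}
A group $G$ of permutations of $[N]$ is \emph{$m$-separating} if the sets $g([m])$, for $g\in G$, are pairwise distinct.
\end{definition}

For such a group, all undesirable terms cancel implicitly.

\begin{claim}\label{claim:cancel}
Let $G$ be $m$-separating and let $g,h,k\in G$. Then
$$\sum_{p\in P^N}\hat A(pg)\hat B(ph)\hat C(pk)=\begin{cases}\tr(ABC)&\text{if } g=h=k,\\ 0&\text{otherwise.}\end{cases}$$
\end{claim}

\begin{proof}
If $g=h=k$, this is Equation (\ref{eq:composed}), since $p\mapsto pg$ is a bijection of $P^N$.

Otherwise, consider a position $j\in[N]$, and fix all entries of $p$ other than $p_j$. As functions of $p_j$, the three factors are vectors in $\F^{r+b}$, and by their definitions:
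\begin{itemize}
\itemsep0em
\item $\hat A(pg)$ lies in $\col(X)$ if $j\in g([m])$, and in $\col(U)$ otherwise;
\item $\hat B(ph)$ lies in $\col(Y)$ if $j\in h([m])$, and in $\col(V)$ otherwise;
\item $\hat C(pk)$ is constant if $j\in k([m])$.
\end{itemize}
Suppose that $g\ne k$. The sets $g([m])$ and $k([m])$ are distinct and of equal size, so we can choose $j\in k([m])\setminus g([m])$. Then the third factor is constant, the first lies in $\col(U)$, and the second lies in $\col(Y)$ or in $\col(V)$. Since $U^TY=0$ and $U^TV=0$, the sum over $p_j$ is zero. This holds for all values of the other entries, so the whole sum is zero.

If $h\ne k$, choose $j\in k([m])\setminus h([m])$, and argue in the same way with $X^TV=0$ and $U^TV=0$.
\end{proof}

\begin{theorem}\label{thm:aggregation}
Suppose that an $\mm{a,b,c;r}$-algorithm exists, and that $s=r+b-ab-bc\ge1$. Let $1\le m<N$, and let $G$ be an $m$-separating group of permutations of $[N]$. Let $t$ be the number of orbits of $G$ on the tuples in $[r+b]^N$ that have at most $m$ entries outside $[r]$. Then there exists an $\mm{a^{N-m},s^mb^{N-m},c^{N-m};t}$-algorithm.
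\end{theorem}

\begin{proof}
Define the aggregated linear forms
$$A^*(p)=\sum_{g\in G}\hat A(pg),\qquad B^*(p)=\sum_{g\in G}\hat B(pg),\qquad C^*(p)=\sum_{g\in G}\hat C(pg).$$
By Claim \ref{claim:cancel}, $\sum_{p\in P^N}A^*(p)B^*(p)C^*(p)=|G|\cdot\tr(ABC)$. Each aggregated form depends only on the orbit of $p$. Choosing a representative $p_O$ of each orbit $O$, we get
\begin{equation}\label{eq:final}
\tr(ABC)=\sum_O\frac{|O|}{|G|}\,A^*(p_O)\,B^*(p_O)\,C^*(p_O).
\end{equation}
The idle rows are those outside $[r]$. If $p$ has more than $m$ idle entries, then for every $g$ one of the last $N-m$ entries of $pg$ is idle. Hence $\hat C(pg)=0$ for every $g$, and $C^*(p)=0$. Removing these orbits leaves $t$ products in Equation (\ref{eq:final}).
\end{proof}

Our first family uses a single inner product level and the cyclic group. Let $\varphi$ be Euler's function.

\begin{theorem}\label{thm:first}
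Suppose that an $\mm{a,b,c;r}$-algorithm exists, and that $s=r+b-ab-bc\ge1$. Then for every $N\ge2$ there exists an $\mm{a^{N-1},sb^{N-1},c^{N-1};t}$-algorithm with
$$t=\frac1N\sum_{d\mid N}\varphi(d)\,r^{N/d}+b\,r^{N-1}.$$
\end{theorem}

\begin{proof}
The group of cyclic shifts of $[N]$ is $1$-separating, so Theorem \ref{thm:aggregation} applies with $m=1$. By Burnside's lemma, the first term counts the orbits of tuples with no idle entry. An orbit of tuples with one idle entry has exactly one member in which that entry comes first. So there are $br^{N-1}$ such orbits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:first} with $N=4$ to the seed of Theorem \ref{thm:seed}. Then $s=96+2-16-16=66$, the dimensions are $\mm{8^3,66\cdot2^3,8^3}=\mm{512,528,512}$, and
$$t=\frac{96^4+96^2+2\cdot96}{4}+2\cdot96^3=21236016+1769472=23005488 .$$
The exponent is $3\log t/\log(512^2\cdot528)=2.71281\ldots$. Setting $16$ columns of $A$ and the corresponding rows of $B$ to zero gives a square algorithm, with exponent $\log_{512}t=2.71727\ldots$.
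\end{proof}

\section{A Family of Algorithms With Smaller Exponents and Larger Base Cases}\label{sec:second}
Aggregation divides the number of multiplications by roughly $|G|$. With one inner product level, $|G|$ is at most $N$. With two, it can be as large as $\binom N2$. We use $N=7$, where this bound is attained.

\begin{theorem}\label{thm:second}
Suppose that an $\mm{a,b,c;r}$-algorithm exists, and that $s=r+b-ab-bc\ge1$. Then there exists an $\mm{a^5,s^2b^5,c^5;t}$-algorithm with
$$t=\frac{r^7+7br^6+21b^2r^5+14r^2(r+b)+6r}{21}.$$
\end{theorem}

\begin{proof}
Let $G$ be the group of the $21$ maps $x\mapsto ux+v \pmod 7$ with $u\in\{1,2,4\}$. Such a map sends $\{0,1\}$ to $\{v,v+u\}$. This set determines $u$ and $v$, because $-u\notin\{1,2,4\}$. So $G$ is $2$-separating, and Theorem \ref{thm:aggregation} applies with $N=7$ and $m=2$.

We count the orbits on tuples with at most two idle entries by Burnside's lemma. The identity fixes all $r^7+7br^6+21b^2r^5$ of these tuples. Each of the $6$ nontrivial translations fixes $r$ of them. Each of the other $14$ elements has one fixed point and two cycles of length three. A tuple that it fixes can have an idle entry only at the fixed point, so it fixes $r^2(r+b)$ tuples.
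\end{proof}

\begin{corollary}\label{cor:second}
There exists a $\mm{3125,15488,3125;10942216240}$-algorithm. Its exponent is less than $2.694$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:second} to the $\mm{5,2,5;40}$-algorithm of Hopcroft and Kerr \cite{hk}, for which $s=22$.
\end{proof}

The other rows of Table \ref{tab:all} follow by substituting the listed seeds into Theorems \ref{thm:first} and \ref{thm:second}.

\section{Discussion}\label{sec:discussion}
The algorithm of Theorem \ref{thm:main} uses about six times fewer multiplications than the na\"ive algorithm. Up to lower order terms, this factor is
$$4\cdot\left(\frac{128}{96}\right)^3\cdot\frac{66}{96}\cdot\frac{96}{104}\approx 6.02 .$$
The first two terms are the gains from aggregation and from the three seed levels. The last two are the losses from the length of the inner product and from the idle rows. In the algorithms of \cite{pan82,sz}, the corresponding factor is less than three for every base case.

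Our results have three limitations. We do not improve the rank bounds at the base cases $32$ and $44$. We do not reach exponent $2.7$ with all dimensions below $1000$; Corollary \ref{cor:second} passes it only with an inner dimension of $15488$. Finally, we count only multiplications. This suffices for the exponent, but we make no claim about the leading coefficient or about numerical stability.

\paragraph{Future Work.}
We have no reason to believe that our seed is optimal, and small savings in the seed matter. By Theorem \ref{thm:first}, an $\mm{8,2,8;93}$-algorithm would give exponent below $2.7$ with base case $\mm{512,504,512}$. It would also help to find a zero-sum seed with one idle row rather than two. Both questions are small enough for computer search.

Our linear forms are sums of a few Kronecker products. The sparse decomposition technique used in \cite{sz} may therefore apply to their additive complexity.

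\appendix
\section{An $\mm{8,2,8;96}$-algorithm}\label{app:seed}
We prove Theorem \ref{thm:seed}. Let $A\in\F^{8\times2}$ and $B\in\F^{2\times8}$. For a matrix $M$ and vectors $\xi,\eta$, write $M(\xi,\eta)=\xi^TM\eta$. The following definition and lemma restate the way in which Hopcroft and Kerr \cite{hk} use Strassen's algorithm.

\begin{definition}
A \emph{probe} is a pair $(\xi,\eta)\in\F^8\times\F^8$ together with a \emph{color} in $\{0,1,2\}$. Let $(x_0,x_1)=\xi^TA$ and $(y_0,y_1)^T=B\eta$. The two \emph{products of the probe} are
$$\begin{array}{lll}
\text{color }0: & x_0y_0, & x_1y_1;\\
\text{color }1: & (x_0+x_1)y_0, & x_1(y_1-y_0);\\
\text{color }2: & x_0(y_0-y_1), & (x_0+x_1)y_1.
\end{array}$$
Three probes $(\xi_0,\eta_0),(\xi_1,\eta_1),(\xi_2,\eta_2)$, of colors $0,1,2$ respectively, form a \emph{triangle} if $\sum_i\mu_i\xi_i=0$ and $\sum_i\nu_i\eta_i=0$ for some nonzero scalars $\mu_i,\nu_i$.
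\end{definition}

\begin{lemma}\label{lem:triangle}
In a triangle, all nine values $(AB)(\xi_i,\eta_j)$ are linear combinations of the six products of the probes and one additional product.
\end{lemma}

\begin{proof}
Scaling $\xi_i$ or $\eta_i$ only scales the products, so we may assume that $\mu_i=\nu_i=1$. Let $x=\xi_1^TA$, $y=B\eta_1$, $x'=\xi_2^TA$ and $y'=B\eta_2$. The six products are
\begin{align*}
Q_1&=(x_0+x_1)y_0, & Q_3&=x'_0(y'_0-y'_1), & Q_5&=(x_0+x'_0)(y_0+y'_0),\\
Q_2&=x_1(y_1-y_0), & Q_4&=(x'_0+x'_1)y'_1, & Q_6&=(x_1+x'_1)(y_1+y'_1).
\end{align*}
Let $Q_7=(x_1-x'_0)(y_0+y'_1)$. Expanding gives
$$xy=Q_1+Q_2,\quad x'y'=Q_3+Q_4,\quad xy'=Q_5+Q_7-Q_1-Q_3,\quad x'y=Q_6-Q_7-Q_2-Q_4.$$
The other five values follow from $\xi_0=-\xi_1-\xi_2$ and $\eta_0=-\eta_1-\eta_2$.
\end{proof}

We now list $32$ probes and $32$ triangles. Let $\ell_0=(1,0)^T$, $\ell_1=(0,1)^T$ and $\ell_2=(-1,-1)^T$. For $i,j,k\in[3]$, let
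$$g_{ijk}=\ell_i\otimes\ell_j\otimes\ell_k\in\F^8,$$
and let $\pi_{ijk}$ be the probe $(g_{ijk},g_{ijk})$ with color $i+j-k \bmod 3$. Since $\ell_0+\ell_1+\ell_2=0$, fixing two indices and varying the third gives a triangle. We call these $27$ triangles \emph{lines}.

Put $e=g_{000}$, $f=g_{111}$ and $h=g_{201}$. Each row of the following table defines one more probe, and names two earlier probes with which it forms a triangle.
$$\begin{array}{c|l|l|c|l}
\text{Probe} & \xi & \eta & \text{Color} & \text{Earlier probes (colors)}\\ \hline
\pi_1 & e+f & e-f & 2 & \pi_{000}\ (0),\ \ \pi_{111}\ (1)\\
\pi_2 & e+f+h & e-f+2h & 0 & \pi_1\ (2),\ \ \pi_{201}\ (1)\\
\pi_3 & e+f+g_{120} & e-f+g_{120} & 1 & \pi_1\ (2),\ \ \pi_{120}\ (0)\\
\pi_4 & e+f+h+g_{010} & e-f+2h+g_{010} & 2 & \pi_2\ (0),\ \ \pi_{010}\ (1)\\
\pi_5 & e+f+h+g_{212} & e-f+2h+g_{212} & 2 & \pi_2\ (0),\ \ \pi_{212}\ (1)
\end{array}$$

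\begin{claim}\label{claim:span}
Let $M\in\F^{8\times8}$. Suppose that $M(\xi,\eta')=0$ whenever $(\xi,\eta)$ and $(\xi',\eta')$ are probes, possibly equal, that lie together in one of the $32$ triangles. Then $M=0$.
\end{claim}

\begin{proof}
We index the coordinates of $\F^8$ by binary strings of length three, so that the vectors $g_{ijk}$ with $i,j,k\in\{0,1\}$ form the standard basis.

\emph{The lines.} Consider the four linear functionals on $\F^{2\times2}$ that send $D$ to
$$D(\ell_0,\ell_0),\qquad D(\ell_1,\ell_1),\qquad D(\ell_2,\ell_2),\qquad \tfrac12\big(D(\ell_0,\ell_1)-D(\ell_1,\ell_0)\big).$$
They are linearly independent. The dual basis consists of three symmetric matrices and of $E=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Expand $M$ in Kronecker products of three matrices of this basis. Each coefficient is obtained by applying to $M$ the corresponding product of three functionals. If at most one factor is $E$, the coefficient is therefore a combination of values $M(g,g')$ with $g$ and $g'$ on a common line, and so it is zero. Hence
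$$M=D_1\otimes E\otimes E+E\otimes D_2\otimes E+E\otimes E\otimes D_3+\lambda\,E\otimes E\otimes E,\qquad D_i=\begin{pmatrix}\alpha_i&\beta_i\\ \beta_i&\gamma_i\end{pmatrix}.$$
It remains to show that these ten parameters vanish.

\emph{The triangle of $\pi_1$.} We have $M(e,f)=\beta_1+\beta_2+\beta_3+\lambda$ and $M(f,e)=\beta_1+\beta_2+\beta_3-\lambda$, and both are zero. So $\lambda=0$ and $\beta_1+\beta_2+\beta_3=0$. In particular $M$ is symmetric, and for every $z\in\F^8$,
\begin{equation}\label{eq:rows}
M(e,z)=\alpha_1z_{011}+\alpha_2z_{101}+\alpha_3z_{110},\qquad M(f,z)=\gamma_1z_{100}+\gamma_2z_{010}+\gamma_3z_{001}.
\end{equation}

\emph{The triangles of $\pi_2$ and $\pi_3$.} These give $M(e+f,z)=M(z,e-f)=0$, and so $M(e,z)=M(f,z)=0$, for
$$z=g_{201}=-g_{001}-g_{101}\qquad\text{and}\qquad z=g_{120}=-g_{100}-g_{110}.$$
By Equation (\ref{eq:rows}), the first vector gives $\alpha_2=\gamma_3=0$, and the second gives $\alpha_3=\gamma_1=0$.

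\emph{The triangles of $\pi_4$ and $\pi_5$.} Since $M$ is symmetric, these give
\begin{equation}\label{eq:last}
M(e+f+h,z)=0\qquad\text{and}\qquad M(e-f+2h,z)=0
\end{equation}
for $z=g_{010}$ and for $z=g_{212}=g_{010}+g_{011}+g_{110}+g_{111}$. Eliminating $h$ yields $M(e+3f,z)=0$. By Equation (\ref{eq:rows}), this reads $3\gamma_2=0$ for the first vector and $\alpha_1+3\gamma_2=0$ for the second. So all $\alpha_i$ and all $\gamma_i$ are zero.

Now an entry of $M$ can be nonzero only if its row and column are complementary strings. Two of these entries are
$$M_{101,010}=-\beta_1+\beta_2-\beta_3=2\beta_2,\qquad M_{001,110}=-\beta_1-\beta_2+\beta_3=2\beta_3 .$$
Both forms in Equation (\ref{eq:rows}) vanish, so Equation (\ref{eq:last}) reduces to $M(h,z)=0$. As $h=-g_{001}-g_{101}$, the two choices of $z$ give $-2\beta_2=0$ and $-2\beta_2-2\beta_3=0$. Thus $\beta_2=\beta_3=0$, and then $\beta_1=0$.
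\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seed}]
Compute the two products of each of the $32$ probes, and the additional product of each of the $32$ triangles. These are $96$ multiplications. By Lemma \ref{lem:triangle}, their linear span contains $(AB)(\xi,\eta')$ for every pair $(\xi,\eta')$ in Claim \ref{claim:span}. By that claim, the functionals $M\mapsto M(\xi,\eta')$ span the dual of $\F^{8\times8}$. Hence every entry of $AB$ is a fixed linear combination of the $96$ products.
\end{proof}

\section{Explicit Description of the Main Algorithm}\label{app:explicit}
Apply Lemmas \ref{lem:zerosum} and \ref{lem:inner} to the seed of Appendix \ref{app:seed}. This is linear algebra over $\mathbb Q$, and it produces five matrices
$$U,V\in\mathbb Q^{98\times16},\qquad W\in\mathbb Q^{98\times64},\qquad X,Y\in\mathbb Q^{98\times66},$$
where rows $96$ and $97$ of $W$ are zero. For $A\in\F^{512\times528}$, $B\in\F^{528\times512}$, $C\in\F^{512\times512}$ and $i,j,k,l\in[98]$, let
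\begin{align*}
\hat A_{ijkl}&=([X]_i\otimes[U]_j\otimes[U]_k\otimes[U]_l)\vec A,\\
\hat B_{ijkl}&=([Y]_i\otimes[V]_j\otimes[V]_k\otimes[V]_l)\vec B,\\
\hat C_{jkl}&=([W]_j\otimes[W]_k\otimes[W]_l)\vec C.
\end{align*}
Let $S$ consist of one tuple from each class of $[96]^4$ under cyclic shifts, together with all tuples in $\{96,97\}\times[96]^3$. Let $d_{ijkl}\in\{1,2,4\}$ be the number of distinct cyclic shifts of $(i,j,k,l)$. Then $|S|=23005488$, and Equation (\ref{eq:final}) reads
\begin{align*}
\tr(ABC)=\sum_{(i,j,k,l)\in S}\frac{d_{ijkl}}4\,&\big(\hat A_{ijkl}+\hat A_{jkli}+\hat A_{klij}+\hat A_{lijk}\big)\\
\cdot\,&\big(\hat B_{ijkl}+\hat B_{jkli}+\hat B_{klij}+\hat B_{lijk}\big)\\
\cdot\,&\big(\hat C_{jkl}+\hat C_{kli}+\hat C_{lij}+\hat C_{ijk}\big).
\end{align*}

\end{document}
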